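\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
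\newcommand{\ra}{\rangle}

\title{The tangent space to a spherical Schubert variety at the base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected simple group over $\BC$. We determine the Zariski tangent space at the base point, which is the most singular point, for every spherical Schubert variety $X_\mu$ in the affine Grassmannian of $G$. It is $\g t^{-1}\oplus\dots\oplus\g t^{-d}$, where $d$ is the least of the numbers $\la\mu,\omega_i\ra$ and $\la\mu,\theta\ra-1$, except for two infinite families in type $E_8$, where $d$ is smaller and is also computed. This gives minimal generators for the coordinate ring of the corresponding slice. The tangent vectors are constructed by moving a pole. The exceptions come from ideals of small colength on the surface $x^2+y^3+z^5=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
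\tableofcontents

\section{Introduction}

\subsection{Spherical Schubert varieties}\label{intro1}

Let $G$ be a simply connected simple algebraic group over $\BC$, with Lie algebra $\g$, fundamental weights $\omega_i$ and highest root $\theta$. Let $\Gr=LG/L^+G$ be its affine Grassmannian, with base point $o$. For a dominant coweight $\mu$, let $X_\mu$ be the reduced closure of the $L^+G$-orbit of $t^\mu$. We write $a_i(\mu)=\la\mu,\omega_i\ra$.

Every orbit closure contains $o$, so the tangent space to $X_\mu$ has its largest dimension there. We have $T_o\Gr=t^{-1}\g[t^{-1}]$, and symmetry forces
\[
T_oX_\mu=\g t^{-1}\oplus\g t^{-2}\oplus\dots\oplus\g t^{-d(\mu)}
\]
for some integer $d(\mu)$ (see~\ref{conv}). We call it the \emph{depth} of $\mu$. The problem is to compute it.

Polo's criterion (\cite{P}, \cite[Cor.\ 4.3]{HLR}) turns this into a membership question for an affine Demazure module, but does not answer that question. The following bounds are known.
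\begin{itemize}
\item Curves coming from affine root subgroups show that $d(\mu)\ge m$ if $m\theta^\vee\le\mu$. Kisin, Pappas and Zhou \cite[Sect.\ 4]{KPZ} show that such curves account for the tangent spaces in many cases coming from Shimura varieties.
\item Besson, Hong and Yu \cite[Thm.\ 4.5]{BHY1} compute the tangent space at $o$ to the moduli scheme of Finkelberg and Mirkovi\'c, a thickening of $X_\mu$. This gives $d(\mu)\le\min_i a_i(\mu)$. In type $A$ the thickening is trivial \cite{KMWY}, so equality holds. They find strict inequality in examples of type $E$, and thereby disprove the reducedness conjecture.
\item In \cite{BHY2} the same authors use Sugawara operators to obtain a second constraint, which at $o$ reads $d(\mu)\le\la\mu,\theta\ra-1$. They also give examples in type $D$ where the first upper bound is attained.
\end{itemize}
The gap can be large. For $\mu=k\theta^\vee$ in type $E_8$, these bounds say only that $k\le d(\mu)\le 2k-1$.

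\subsection{The main result}
We number the simple roots as in Bourbaki.

\begin{thm}\label{thm-main}
Let $\mu$ be a nonzero dominant coweight of $G$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is not of type $E_8$, then
\[
d(\mu)=\min\Big\{\min_i a_i(\mu),\ \la\mu,\theta\ra-1\Big\}.
\]
\item If $G$ is of type $E_8$, then
\[
d(\mu)=\min\big\{a_8(\mu)-1,\ \max\{a_1(\mu)-3,\,2\}\big\}.
\]
\end{enumerate}
\end{thm}

In type $E_8$ the right side of (i) equals $a_8(\mu)-1$. It differs from (ii) exactly when $\mu=k\theta^\vee$ with $k\ge2$, or $\mu=k\theta^\vee-\alpha_8^\vee$ with $k\ge3$. In those cases the depth is $\max\{2k-3,2\}$. Thus the two known upper bounds give the exact answer outside these two families, and they fail to do so for every member of them. In the classical types and in type $G_2$, the term $\la\mu,\theta\ra-1$ can be omitted (see~\ref{s-lower}).

Let $L^{--}G$ be the kernel of $G[t^{-1}]\to G$, viewed as an open neighborhood of $o$, and let $W_\mu=X_\mu\cap L^{--}G$. For simply laced $G$, this slice is the Coulomb branch of a balanced quiver gauge theory \cite{BFN}. Generating sets for such Coulomb branches are studied in \cite{W}.

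\begin{cor}
The coefficients of $t^{-2},\dots,t^{-d(\mu)-1}$ in $g^{-1}\,dg/dt$ form a minimal system of homogeneous generators of $\BC[W_\mu]$. There is one copy of $\g$ in each degree $1,\dots,d(\mu)$, where $d(\mu)$ is given by Theorem~\ref{thm-main}.
\end{cor}
\begin{proof}
Loop rotation contracts the affine variety $W_\mu$ to $o$. By the graded Nakayama lemma, homogeneous functions generate minimally exactly when their differentials form a basis of $T_o^*X_\mu$. The differential of $g^{-1}\,dg/dt$ at $o$ sends $\xi t^{-k}$ to $-k\xi t^{-k-1}$.
\end{proof}

We do not treat the other torus fixed points, or fields of positive characteristic.

\subsection{Outline of the proof}
The remaining sections are as follows.
\begin{enumerate}[label=\arabic*.]\setcounter{enumi}{1}
\item The substitution $t\mapsto t+\epsilon$ raises the order of a pole by one. We show that it moves $X_\nu$ into a union of Schubert varieties only slightly larger than $X_\nu$ (Proposition~\ref{move}). Simple poles at moving points are also used to produce tangent vectors with poles of high order in Tao's work on the Ran Grassmannian \cite[5.1]{T}. Here the issue is to control which Schubert variety contains the result.
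\item We iterate this along an explicit sequence of coweights. This proves the lower bounds in all types.
\item In type $E_8$ we find a further obstruction. We view a root vector as a constructible function on a space of quiver representations. Its characteristic cycle contains all nilpotent cyclic modules over the preprojective algebra of the relevant dimension (Proposition~\ref{support}). Consequently, large depth would force ideals of small colength on the $E_8$ singularity to contain a power of the maximal ideal. We exhibit ideals that do not.
\item We give short proofs of the two known upper bounds and deduce the theorem.
\end{enumerate}

\section{Moving the pole}\label{sec-move}

In this section $G$ has any type. We give a criterion for one union of Schubert varieties to have larger depth than another.

\subsection{Conventions}\label{conv}
Fix a maximal torus $T$, with Lie algebra $\mf t$, and simple roots $\alpha_i$ for $i\in I$. Coweights of $G$ lie in the coroot lattice, so $\mu=\sum_i a_i(\mu)\alpha_i^\vee$ with integer coefficients. We write $\nu\le\mu$ if $a_i(\nu)\le a_i(\mu)$ for all $i$. For dominant coweights this is equivalent to $X_\nu\subset X_\mu$. Put $\sigma=\sum_i\alpha_i^\vee$. In simply laced types all roots count as long. For background on $\Gr$, see \cite{Z}.

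For a nonempty finite set $\Sigma$ of dominant coweights, let $X_\Sigma$ be the reduced union of the $X_\nu$ with $\nu\in\Sigma$. We say that $\xi\in\g(\!(t)\!)$ is \emph{tangent to $X_\Sigma$ at $t^\nu$} if the $\BC[\epsilon]/\epsilon^2$-point $(1+\epsilon\xi)t^\nu$ lies in $X_\Sigma$.

The finite-dimensional space $T_oX_\Sigma$ is stable under $G$ and loop rotation, so it is a sum of some of the $\g t^{-k}$. It is also stable under $\g t$, and $[\g t,\g t^{-k}]=\g t^{1-k}$. Hence it equals $\bigoplus_{k=1}^{d(\Sigma)}\g t^{-k}$ for some $d(\Sigma)\ge0$. Clearly $\nu\le\mu$ implies $d(\nu)\le d(\mu)$.

\subsection{Simple poles in the Cartan directions}
The next lemma is a standard rank one calculation; compare \cite{MOV} and \cite[Sect.\ 4]{KPZ}.

\begin{lem}\label{simple-pole}
Let $\nu,\mu$ be dominant and let $\beta$ be a long positive root with $\nu+\beta^\vee\le\mu$. Then $\beta^\vee t^{-1}$ is tangent to $X_\mu$ at $t^\nu$.
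\end{lem}
\begin{proof}
We first show that $t^\gamma\in X_\mu$ for $\gamma=\nu+\beta^\vee$. This is clear if $\gamma$ is dominant. Otherwise choose $i$ with $\la\gamma,\alpha_i\ra<0$. Since $\beta$ is long and positive, $\la\beta^\vee,\alpha_i\ra=-1$ and $\la\nu,\alpha_i\ra=0$. Therefore
\[
s_i\gamma=\gamma+\alpha_i^\vee=\nu+(s_i\beta)^\vee .
\]
Since $\mu-\gamma\ge0$ and $\la\mu-\gamma,\alpha_i\ra>0$, we have $a_i(\mu-\gamma)>0$, so $s_i\gamma\le\mu$. Repeating this with $s_i\beta$ in place of $\beta$, we reach a dominant Weyl conjugate of $\gamma$ which is $\le\mu$.

Now let $H\supset T$ be the connected reductive subgroup with roots $\pm\beta$, and let $\phi:SL_2\to H$ be the associated homomorphism. Put $n=\la\nu,\beta\ra\ge0$. For $s\in\BC$ define
\[
A=\frac{t^{n+2}-s^{n+2}}{t-s},\qquad
g_s=\begin{pmatrix}t^{-n-1}A& st^{-1}\\ -s^{n+1}t^{-n-1}&1-st^{-1}\end{pmatrix}.
\]
Then $\det g_s=1$ and $g_0=1$. The image of $\phi(g_s)t^\nu$ in $PGL_2(\BC(\!(t)\!))$ is represented by
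\[
\begin{pmatrix}A&s\\-s^{n+1}&t-s\end{pmatrix}.
\]
For $s\neq0$ this matrix has elementary divisors $1$ and $t^{n+2}$. By the Cartan decomposition for $H$, the point $\phi(g_s)t^\nu$ lies in the $L^+H$-orbit of $t^{\nu+\beta^\vee}$. So the whole curve $s\mapsto\phi(g_s)t^\nu$ lies in $X_\mu$.

The velocity at $s=0$ is $\beta^\vee t^{-1}$ plus terms of $T$-weight $\pm\beta$. The lemma follows because the tangent space at $t^\nu$ is $T$-stable.
\end{proof}

Taking $\nu=0$ and $\beta=\theta$ shows that $d(\theta^\vee)\ge1$.

\begin{defn}
A finite set $\Sigma$ of dominant coweights \emph{surrounds} a dominant coweight $\nu$ if $\mf t$ is spanned by the coroots of those long positive roots $\beta$ for which $\nu+\beta^\vee\le\mu$ for some $\mu\in\Sigma$.
\end{defn}

\begin{lem}\label{surround}
If $\nu,\mu$ are dominant and $\mu-\nu\ge\sigma$, then $\{\mu\}$ surrounds $\nu$.
\end{lem}
\begin{proof}
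For $j\in I$, take the shortest path in the Dynkin diagram from $j$ to a node whose root is long. The sum of the simple coroots along this path is the coroot of a long root, and it is $\le\sigma$. These coroots span $\mf t$.
\end{proof}

\subsection{Infinitesimal translation}
Let $D=\Spec\BC[\epsilon]/\epsilon^2$. For a ring $R$ over $\BC[\epsilon]/\epsilon^2$, the substitution $t\mapsto t+\epsilon$ is an automorphism of both $R[\![t]\!]$ and $R(\!(t)\!)$. It therefore defines a morphism $\tau:\Gr\times D\to\Gr$ which is the identity modulo $\epsilon$.

\begin{prop}\label{move}
Suppose that $\Sigma'$ surrounds every element of $\Sigma$. Then $\tau$ maps $X_\Sigma\times D$ into $X_{\Sigma'}$. If $d(\Sigma)\ge1$, then $d(\Sigma')\ge d(\Sigma)+1$.
\end{prop}
\begin{proof}
The hypothesis implies $X_\Sigma\subset X_{\Sigma'}$. Let $\nu\in\Sigma$. By Lemma~\ref{simple-pole}, all of $\mf t\,t^{-1}$ is tangent to $X_{\Sigma'}$ at $t^\nu$. For $g\in G(\BC[\![t]\!])$, the morphism $\tau$ sends $g\,t^\nu$ to the $D$-point
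\[
g(t+\epsilon)\,(t+\epsilon)^\nu=g(t+\epsilon)\,(1+\epsilon\nu t^{-1})\,t^\nu .
\]
This lies in $X_{\Sigma'}$, because $X_{\Sigma'}$ is stable under the group scheme $L^+G$.

Choose a closed subscheme of finite type in $\Gr$ containing $X_{\Sigma'}$ and the image of $X_\Sigma\times D$. Let $f$ be a local function on it which vanishes on $X_{\Sigma'}$. Then $\tau^*f=\epsilon f_1$ for a local function $f_1$ on $X_\Sigma$. We have just shown that $f_1$ vanishes on the orbits of the $t^\nu$ for $\nu\in\Sigma$. Their union is dense and $X_\Sigma$ is reduced, so $f_1=0$. This proves the first claim.

Let $m=d(\Sigma)$ and $\xi\in\g$. Apply $\tau$ to the $\BC[\eta]/\eta^2$-point $1+\eta\xi t^{-m}$ of $X_\Sigma$. We obtain the point
\[
1+\eta\,\xi t^{-m}-m\,\eta\epsilon\,\xi t^{-m-1}
\]
of $X_{\Sigma'}$. The ideal $(\eta)$ has square zero, so a function $f$ vanishing on $X_{\Sigma'}$ takes the value $\eta\,df_o(\xi t^{-m})-m\,\eta\epsilon\,df_o(\xi t^{-m-1})$ there. Hence $df_o(\xi t^{-m-1})=0$ for every such $f$, and $\xi t^{-m-1}\in T_oX_{\Sigma'}$.
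\end{proof}

\section{The lower bound}\label{sec-lower}

We construct dominant coweights $\mu_m$ of depth at least $m$. Each is the least dominant coweight satisfying inequalities on a certain set $K$ of nodes.

\subsection{A minimality criterion}

\begin{lem}\label{minimal}
Let $\nu$ be dominant and $K\subset I$. Assume that $\la\nu,\alpha\ra\le1$ for every positive root $\alpha$ supported on $I\smallsetminus K$. If $\mu$ is dominant and $a_i(\mu)\ge a_i(\nu)$ for all $i\in K$, then $\mu\ge\nu$.
\end{lem}
\begin{proof}
Write $\mu-\nu=\gamma_+-\gamma_-$, where $\gamma_\pm\ge0$ have disjoint supports. Then $\gamma_-$ is supported on $I\smallsetminus K$. The coweight $\nu-\gamma_-=\mu-\gamma_+$ is dominant: use the second expression at the nodes in the support of $\gamma_-$, and the first at the other nodes.

On each component of the Levi subsystem $I\smallsetminus K$, the coweight $\nu$ is zero or minuscule. It is therefore minimal among dominant coweights for the dominance order of that subsystem. Hence $\gamma_-=0$.
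\end{proof}

\subsection{The coweights $\mu_m$}\label{s-table}

In types $A_n$ and $C_n$ (including $B_2=C_2$) we have $\theta^\vee=\sigma$. Put $\mu_m=m\sigma$ and $K=I$.

In type $B_n$ with $n\ge3$, put $r=n-1$ and $K=\{1,n\}$. In type $D_n$ with $n\ge4$, put $r=n-2$ and $K=\{1,n-1,n\}$. In the standard coordinates, $\sigma=\varepsilon_1+\varepsilon_{r+1}$ in both cases. Define
\[
\mu_m=m\,\varepsilon_1+\sum_{j=0}^{m-1}\varepsilon_{2+(j\bmod r)} .
\]
The coordinates $2,\dots,r+1$ of $\mu_m$ decrease weakly, differ by at most one, and add up to $m$.

In the exceptional types we use the table below, where $\varpi_i$ denotes a fundamental coweight. The sequence is continued by $\mu_{m+p}=\mu_m+\pi$. In type $E_8$ this rule applies only for $m\ge3$, and we take $K=\{8\}$ for $m\le2$. The coweights $\nu',\nu''$ will be used in~\ref{s-lower}.
\[
\begin{array}{c|c|c|l|l}
\text{type}&K&p&\text{coweight}&(a_1,a_2,\dots)\\ \hline
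G_2&\{1\}&2&\mu_1=\varpi_2&(1,2)\\
&&&\mu_2=\pi=\varpi_1&(2,3)\\ \hline
F_4&\{1,4\}&2&\mu_1=\varpi_1&(2,3,2,1)\\
&&&\mu_2=\varpi_2&(3,6,4,2)\\
&&&\pi=\varpi_4&(2,4,3,2)\\ \hline
E_6&\{1,2,6\}&2&\mu_1=\varpi_2&(1,2,2,3,2,1)\\
&&&\mu_2=\varpi_4&(2,3,4,6,4,2)\\
&&&\pi=\varpi_1+\varpi_6&(2,2,3,4,3,2)\\ \hline
E_7&\{1,7\}&4&\mu_1=\varpi_1&(2,2,3,4,3,2,1)\\
&&&\mu_2=\varpi_3&(3,4,6,8,6,4,2)\\
&&&\mu_3=\varpi_1+\varpi_6&(4,5,7,10,8,6,3)\\
&&&\mu_4=\varpi_1+\varpi_2+\varpi_7&(5,7,9,13,10,7,4)\\
&&&\pi=\varpi_1+2\varpi_7&(4,5,7,10,8,6,4)\\
&&&\nu'=\varpi_1+\varpi_3&(5,6,9,12,9,6,3)\\
&&&\nu''=\varpi_5+\varpi_7&(4,6,8,12,10,7,4)\\ \hline
E_8&\{1,8\}&2&\mu_1=\pi=\varpi_8&(2,3,4,6,5,4,3,2)\\
&&&\mu_2=\varpi_7&(4,6,8,12,10,8,6,3)\\
&&&\mu_3=\varpi_1+\varpi_8&(6,8,11,16,13,10,7,4)\\
&&&\mu_4=\varpi_2+\varpi_8&(7,11,14,21,17,13,9,5)\\
&&&\nu'=\varpi_3&(7,10,14,20,16,12,8,4)\\
&&&\nu''=\varpi_7+\varpi_8&(6,9,12,18,15,12,9,5)
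\end{array}
\]

These coweights have the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m1} Each $\mu_m$ is dominant, and $\mu_1=\theta^\vee$.
\item\label{m2} The pair $(\mu_m,K)$ satisfies the hypothesis of Lemma~\ref{minimal}. In types $B$ and $D$ this follows from the description of the coordinates. In types $G_2,F_4,E_6,E_7,E_8$, the subsystem $I\smallsetminus K$ has type $A_1,B_2,A_3,D_5,D_6$ respectively (or $E_7$, when $m\le2$ in type $E_8$). Each listed $\mu_m$ is zero or minuscule on it, and $\pi$ is zero on it.
\item\label{m3} For $i\in K$ we have $a_i(\mu_m)=m$, with two exceptions. In types $F_4,E_6,E_7,E_8$, at the node with $\omega_i=\theta$, we have $a_i(\mu_m)=m+1$. In type $E_8$ we have $a_1(\mu_m)=m+3$ for $m\ge3$.
\end{enumerate}

\subsection{The induction}\label{s-lower}

\begin{prop}\label{lower}
We have $d(\mu_m)\ge m$ for all $m\ge1$.
\end{prop}
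\begin{proof}
The case $m=1$ was noted after Lemma~\ref{simple-pole}. Whenever $\mu_{m+1}-\mu_m\ge\sigma$, the step from $m$ to $m+1$ follows from Lemma~\ref{surround} and Proposition~\ref{move}.

This inequality is clear in types $A$ and $C$. In types $B$ and $D$, the difference is $\varepsilon_1+\varepsilon_j$ with $2\le j\le r+1$, which is $\ge\sigma$. In the exceptional types the successive differences, up to periodicity, are
\[
\begin{array}{ll}
G_2:&(1,1),\ (1,2);\\
F_4:&(1,3,2,1),\ (1,1,1,1);\\
E_6:&(1,1,2,3,2,1),\ (1,1,1,1,1,1);\\
E_7:&(1,2,3,4,3,2,1),\ (1,1,1,2,2,2,1),\ (1,2,2,3,2,1,1),\ (1,0,1,1,1,1,1);\\
E_8:&(2,3,4,6,5,4,3,1),\ (2,2,3,4,3,2,1,1),\ (1,3,3,5,4,3,2,1),\ (1,0,1,1,1,1,1,1).
\end{array}
\]
So the only missing steps are those from $\mu_4+j\pi$ to $\mu_5+j\pi$, for $j\ge0$, in types $E_7$ and $E_8$.

For these we start one step earlier and pass through a reducible variety. The table gives
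\[
\begin{array}{l|l|l}
&E_7&E_8\\ \hline
\nu'-\mu_3&(1,1,2,2,1,0,0)&(1,2,3,4,3,2,1,0)\\
\nu''-\mu_3&(0,1,1,2,2,1,1)&(0,1,1,2,2,2,2,1)\\
\mu_5-\nu'&(1,1,1,2,2,2,2)&(1,1,1,2,2,2,2,2)\\
\mu_5-\nu''&(2,1,2,2,1,1,1)&(2,2,3,4,3,2,1,1).
\end{array}
\]
The supports of the first two rows cover $I$, so $\Sigma=\{\nu'+j\pi,\ \nu''+j\pi\}$ surrounds $\mu_3+j\pi$. The last two rows show that $\{\mu_5+j\pi\}$ surrounds both elements of $\Sigma$. Applying Proposition~\ref{move} twice gives $d(\mu_5+j\pi)\ge d(\mu_3+j\pi)+2$, which completes the induction.
\end{proof}

\begin{cor}\label{cor-lower}
In both parts of Theorem~\ref{thm-main}, $d(\mu)$ is at least the stated value.
\end{cor}
\begin{proof}
Let $m$ be the stated value, which we may assume is positive. By \ref{m3}, $a_i(\mu)\ge a_i(\mu_m)$ for all $i\in K$. By \ref{m2} and Lemma~\ref{minimal}, $\mu\ge\mu_m$. Hence $d(\mu)\ge d(\mu_m)\ge m$.
\end{proof}

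\begin{rmk*}
In the classical types and in type $G_2$, this argument uses only the inequalities $a_i(\mu)\ge m$. So in these types $X_\mu$ always has the same tangent space at $o$ as the Finkelberg--Mirkovi\'c scheme.
\end{rmk*}

\section{An obstruction in type $E_8$}\label{sec-e8}

In this section $G$ has type $E_8$, and we identify roots with coroots. We will show that $d(k\theta)\le\max\{2k-3,2\}$ (Proposition~\ref{upper-e8}).

\subsection{Words in the Chevalley generators}

Let $\hat\g$ be the affine Kac--Moody algebra, with nodes $\hat I=I\cup\{0\}$, Borel subalgebra $\hat{\mf b}$ and null root $\delta=\alpha_0+\theta$. Choose root vectors $\xi_\alpha\in\g$. The algebra $\hat{\mf n}_-=\mf n_-\oplus t^{-1}\g[t^{-1}]$ is generated by $f_0=\xi_\theta t^{-1}$ and the $f_i=\xi_{-\alpha_i}$ for $i\in I$. A \emph{word} is a product of divided powers $f_{i_1}^{(c_1)}\cdots f_{i_l}^{(c_l)}$ with all $c_r\ge1$.

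Call a root $\beta$ of $\hat\g$ \emph{admissible} if
\[
\beta=m\delta-\alpha\qquad\text{with } m\ge1\text{ and }\alpha\in\{\alpha_1,\dots,\alpha_8,\theta\}.
\]
Then $m$ is the coefficient $\beta_0$ of $\alpha_0$, and $f_\beta:=\xi_\alpha t^{-m}$ has weight $-\beta$.

\begin{lem}\label{words}
Let $\beta$ be admissible with $\beta_0\le d(k\theta)$. Then $f_\beta$ is a linear combination in $U(\hat{\mf n}_-)$ of words of weight $-\beta$, each of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item at most $k$ of the indices $i_r$ equal $0$;
\item $i_l\ne0$;
\item $i_l=0$ and $c_l\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the basic representation, with highest weight vector $v_0$ of weight $\Lambda_0$. The annihilator of $v_0$ in $U(\hat{\mf n}_-)$ is the left ideal generated by $f_0^2$ and the $f_i$ with $i\ne0$. There is an equivariant embedding $\Gr\hookrightarrow\mathbb P(L)$ sending $o$ to $[v_0]$. See \cite{Ku} for both facts.

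Put $L_0=\BC v_0$ and $L_k=U(\mf n_-)\,\BC[f_0]\,L_{k-1}$. By induction and the PBW theorem, $\BC[f_0]L_{k-1}$ is a module for $\hat{\mf b}+\BC f_0$, and $L_k$ is a module for $\hat{\mf b}+\mf n_-$. These modules are finite-dimensional by integrability. Their sets of weights are stable under $s_0$ and under the finite Weyl group, respectively. So $L_k$ contains the extremal weight space of weight $(s_\theta s_0)^k\Lambda_0$.

The element $s_\theta s_0$ is translation by $\pm\theta$, and $\mathbb P(L_k)$ is stable under $L^+G$. Hence $X_{k\theta}\subset\mathbb P(L_k)$. Since $f_\beta$ is tangent to $X_{k\theta}$ at $o$, we get $f_\beta v_0\in L_k$. Thus $f_\beta$ is a combination of words of kind (a), modulo the annihilator of $v_0$. Now take the component of weight $-\beta$.
\end{proof}

\subsection{Quivers and characteristic cycles}\label{s-quiver}

Let $Q$ be the affine Dynkin diagram, oriented so that every vertex is a source or a sink. Fix an admissible root $\beta$ and an $\hat I$-graded vector space $V$ of dimension $\beta$. Let $E$ be the space of representations of $Q$ on $V$, with its action of $GL_\beta=\prod_i GL(V_i)$. Since $\beta$ is a real root, $\dim GL_\beta=\dim E+1$.

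The trace pairing identifies $T^*E$ with the space of representations $B=(b,b^*)$ of the doubled quiver. The moment map $\Phi:T^*E\to\mf{gl}_\beta$ is defined by $\tr(A\,\Phi(B))=\la b^*,A\cdot b\ra$. The points of $\Phi^{-1}(0)$ are the module structures on $V$ over the preprojective algebra $\Pi$, which is graded by path length. Let $e_i\in\Pi$ be the vertex idempotents and $S_i$ the one-dimensional modules. A finite-dimensional module $M$ is \emph{nilpotent} if all sufficiently long paths act by zero. We call it \emph{cyclic} if it is generated by one vector in $e_0M$.

We use the following known results.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{q1} There is an injective linear map $\kappa$ from the weight $-\beta$ part of $U(\hat{\mf n}_-)$ to the $GL_\beta$-invariant constructible functions on $E$. It sends a word to the function whose value at $b$ is the Euler characteristic of the variety of $b$-stable graded flags
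\[
0=U_0\subset U_1\subset\dots\subset U_l=V,\qquad \udim U_r/U_{r-1}=c_r\alpha_{i_r}.
\]
It sends elements of $\hat{\mf n}_-$ to functions supported on indecomposable representations. See \cite[Sect.\ 10]{L} and \cite{FMV}.
\item\label{q2} If a positive real root has nonzero defect, then there is a unique indecomposable representation of that dimension. It has only scalar endomorphisms and no self-extensions \cite{DR}.
\item\label{q3} The algebra $\Pi$ is Morita equivalent to $\BC[X,Y]\rtimes\Gamma$, where $\Gamma$ is the binary icosahedral group \cite{CBH}. It is finite over its center $Z$, and
\[
Z\cong e_0\Pi e_0\cong\BC[x,y,z]/(x^2+y^3+z^5)
\]
with $x,y,z$ homogeneous of positive degree. Put $\mf m=(x,y,z)$. A finite-dimensional module is nilpotent exactly when it is supported at $\mf m$. A finite-dimensional module supported at another point of $\Spec Z$ has dimension vector in $\BZ\delta$, since $\Gamma$ acts freely away from the origin.
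\item\label{q4} The variety of nilpotent modules in $T^*E$ has dimension $\dim E$ \cite[Thm.\ 12.3]{L}.
\item\label{q5} Let $u\in V_0$ and $w\in V_0^*$. If $\Phi(B)+u\otimes w=0$ and $u$ generates $V$ under $B$, then $w=0$. By the McKay correspondence, this is the $\Gamma$-equivariant case of \cite[Prop.\ 2.8]{N}.
\item\label{q6} For finite-dimensional $\Pi$-modules we have \cite[Lem.\ 1]{CB1}
\[
\dim\Ext^1(M,M')=\dim\Hom(M,M')+\dim\Hom(M',M)-(\udim M,\udim M').
\]
\end{enumerate}

An admissible root is congruent modulo $\delta$ to $\pm\alpha_i$ for some $i\in\hat I$. For our orientation the defect of $\alpha_i$ is $\pm\delta_i\neq0$, so \ref{q2} applies to $\beta$. Thus the indecomposable representations form one open orbit $\Omega\cong GL_\beta/\mathbb G_m$ in $E$. By \ref{q1}, $\kappa(f_\beta)$ is a nonzero multiple of the characteristic function $1_\Omega$.

The characteristic cycle $\CC(\varphi)$ of a constructible function $\varphi$ on $E$ depends linearly on $\varphi$. We write $|\CC(\varphi)|\subset T^*E$ for its support, and we need two facts about it.
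\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} Let $q:\tilde E\to E$ be proper with $\tilde E$ smooth. If $(b,b^*)\in|\CC(q_*1)|$, then $b^*\circ dq=0$ at some point of $q^{-1}(b)$ \cite[Prop.\ 5.4.4 and Ch.\ IX]{KS}.
\item\label{c2} Let $F$ be a nonzero polynomial on $E$. Then $|\CC(1_{\{F\ne0\}})|$ is the fiber over $s=0$ of the closure of
\[
\{(b,\ s\,d\log F(b),\ s): F(b)\ne0,\ s\ne0\}\subset T^*E\times\BC .
\]
This is Ginsburg's theorem \cite[Thm.\ 3.2]{Gi}, applied to the constant sheaf.
\end{enumerate}

The next lemma is Lusztig's estimate \cite[Sect.\ 13]{L}.

\begin{lem}\label{filtration}
Let $\varphi$ be the image under $\kappa$ of a word $f_{i_1}^{(c_1)}\cdots f_{i_l}^{(c_l)}$. Every $\Pi$-module in $|\CC(\varphi)|$ has a filtration with subquotients $S_{i_1}^{c_1},\dots,S_{i_l}^{c_l}$, listed from bottom to top.
\end{lem}
\begin{myproofplaceholder}
\end{myproofplaceholder}
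\begin{proof}
We have $\varphi=q_*1$, where $\tilde E$ is the smooth variety of pairs $(b,U_\bullet)$ as in \ref{q1}. By \ref{c1}, there is a $b$-stable flag $U_\bullet$ such that $b^*$ annihilates the linear space of all $b'\in E$ preserving $U_\bullet$. This forces $b^*$ to preserve $U_\bullet$. Each subquotient is concentrated at one vertex, so it is semisimple.
\end{proof}

\subsection{Deforming cyclic modules}

We now bound $|\CC(1_\Omega)|$ from below. The trace condition in Step~3 is of the same kind as Crawley-Boevey's lifting criterion \cite[Thm.\ 3.3]{CB2} and Haiman's equations for the punctual Hilbert scheme \cite{H}.

\begin{prop}\label{support}
Let $\beta$ be admissible. Every nilpotent cyclic $\Pi$-module of dimension $\beta$ lies in $|\CC(1_\Omega)|$.
\end{prop}
\begin{proof}
Put $m=\beta_0$. Call $\zeta\in\BZ^{\hat I}$ \emph{generic} if $\zeta\cdot\beta=0$ and $\zeta\cdot\gamma\ne0$ for every dimension vector $\gamma$ with $0<\gamma<\beta$. Generic vectors exist because $\beta$ is indivisible. We also view $\zeta$ as a central element of $\mf{gl}_\beta$.

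\emph{Step 1. Reduction to a deformation problem.} Since $\Omega$ is affine, its complement is the zero set of a semi-invariant polynomial $\Delta$. For generic $\zeta'$, the character $\prod_i\det(g_i)^{\zeta'_i}$ defines a unit on $\Omega$. Multiplying it by a suitable high power of $\Delta$, we obtain a semi-invariant polynomial $F$ with $\{F\ne0\}=\Omega$ whose weight $\zeta$ is generic.

Suppose that $\Phi(b,b^*)=s\zeta$ with $s\ne0$. Every idempotent endomorphism $A$ of $b$ satisfies $\tr(A\zeta)=0$, so $A$ is $0$ or $1$. Hence $b\in\Omega$. The covectors $b^*$ and $s\,d\log F(b)$ agree on $\mf{gl}_\beta\cdot b=T_bE$, so they are equal. By \ref{c2}, it suffices to show that every nilpotent cyclic module is a limit of solutions of $\Phi(B)=s\zeta$, with $s\ne0$ and $s\to0$.

\emph{Step 2. Adding a framing.} Consider
\[
\mathcal N=\{(B,u,w,s)\in T^*E\times V_0\times V_0^*\times\BC:\ \Phi(B)+u\otimes w=s\zeta,\ u\text{ generates }V\}.
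\]
If $A\in\mf{gl}_\beta$ is orthogonal to the image of the differential of $(B,u,w)\mapsto\Phi(B)+u\otimes w$, then $A$ commutes with $B$ and $Au=0$. So $A=0$ at points of $\mathcal N$. Hence $s:\mathcal N\to\BC$ is smooth, and $\mathcal N$ has pure dimension
\[
2\dim E+2m+1-\dim GL_\beta=\dim E+2m .
\]

By \ref{q5}, $w$ vanishes on the smooth divisor $\mathcal N_0=\{s=0\}$. Therefore $w=s\,w'$ for a regular map $w':\mathcal N\to V_0^*$. Taking the trace of the defining equation gives $w(u)=0$, so $w'(u)=0$. As $u$ is nowhere zero, the locus $\mathcal Y=\{w'=0\}$ is locally cut out by $m-1$ equations. Every component of $\mathcal Y$ thus has dimension at least $\dim E+m+1$.

\emph{Step 3. The special fiber.} Let $(B,u,0,0)\in\mathcal N_0$, and let $M$ be the corresponding module. By smoothness there is a tangent vector to $\mathcal N$ at this point with $\dot s=1$. It has $\dot w=w'$, so
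\[
d\Phi_B(\dot B)+u\otimes w'=\zeta .
\]
An element $c\in Z$ acts on $V$ commuting with $B$, so $\tr(c\,d\Phi_B(\dot B))=0$. We obtain
\[
w'(cu)=\tr(c\,\zeta)\qquad\text{for all }c\in Z .
\]
Moreover $V_0=e_0\Pi e_0\,u=Zu$. Hence $w'=0$ if and only if all these traces vanish.

If $M$ is nilpotent, each $c$ has a single eigenvalue on $V$, so the traces vanish because $\zeta\cdot\beta=0$. Conversely, suppose that they vanish. The projection onto a generalized eigenspace $M'$ of $Z$ is given by some $c\in Z$, so $\zeta\cdot\udim M'=0$. By genericity, $M$ is supported at a single point of $\Spec Z$. Since $\beta\notin\BZ\delta$, it is nilpotent by \ref{q3}.

\emph{Step 4. Counting dimensions.} By Step~3, $\mathcal Y\cap\mathcal N_0$ consists exactly of the nilpotent modules equipped with a generator $u\in V_0$. By \ref{q4} it has dimension at most $\dim E+m$. So no component of $\mathcal Y$ lies in $\mathcal N_0$, and every point of $\mathcal Y\cap\mathcal N_0$ is a limit of points of $\mathcal Y$ with $s\ne0$. At such points $w=0$, so $\Phi(B)=s\zeta$. This is what Step~1 required.
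\end{proof}

\begin{cor}\label{loewy}
Let $M$ be a nilpotent cyclic module of admissible dimension. If $\dim e_0M\le d(k\theta)$, then $\mf m^k\,e_0M=0$.
\end{cor}
\begin{proof}
Let $\beta=\udim M$. By Proposition~\ref{support}, $M$ lies in $|\CC(\kappa(f_\beta))|$. By linearity, it lies in the corresponding support for one of the words of Lemma~\ref{words}. So $M$ has a filtration as in Lemma~\ref{filtration}.

A cyclic module has no quotient $S_i$ with $i\ne0$, and no quotient $S_0^2$. Hence the word is of kind (a). The induced filtration of $e_0M$ has at most $k$ nonzero subquotients, and $\mf m$ kills each of them.
\end{proof}

\subsection{Ideals on the singularity}

It remains to construct modules to which Corollary~\ref{loewy} can be applied.

\begin{lem}\label{modules}
Let $J\subset Z$ be a homogeneous ideal of finite colength $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item There is a nilpotent cyclic module $M$ of admissible dimension such that $e_0M$ surjects onto $Z/J$ as a $Z$-module, and $\dim e_0M\le n+1$.
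\item If $Z/J$ has one-dimensional socle and $J$ cannot be generated by two elements, then $M$ can be chosen with $\dim e_0M=n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P=\Pi e_0$, which is projective. For any finite-dimensional quotient $M=P/N$, write $\udim M=(\dim e_0M)\,\delta-\eta$ with $\eta$ in the finite root lattice. Applying $\Hom(-,S_i)$ to $0\to N\to P\to M\to0$ and using \ref{q6}, we get
\begin{align}
\dim\Hom(N,S_i)&=\dim\Hom(S_i,M)+(\eta,\alpha_i)\qquad(i\in I),\label{eq1}\\
\dim\Hom(N,S_0)&=\dim\Hom(S_0,M)+1-(\eta,\theta).\label{eq2}
\end{align}

Start with the largest submodule $N\subset P$ such that $e_0N=J$. It is graded and contains $JP$, so $M=P/N$ is finite-dimensional and nilpotent, with $e_0M=Z/J$. By maximality, $\Hom(S_i,M)=0$ for $i\in I$. So $\eta$ is dominant by \eqref{eq1}.

Suppose first that $\eta\ne0$. Then $\eta$ is a nonempty sum of simple roots. As long as it is not a simple root, choose $i\in I$ in its support with $(\eta,\alpha_i)>0$, which is possible because $(\eta,\eta)>0$. By \eqref{eq1} there is a nonzero map $N\to S_i$, and we replace $N$ by its kernel. This keeps $M$ nilpotent and cyclic, leaves $e_0M$ unchanged, and replaces $\eta$ by $\eta-\alpha_i$. We end with a module of dimension $n\delta-\alpha_j$ for some $j\in I$. This proves both parts in this case.

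Suppose now that $\eta=0$. By \eqref{eq2} there is a nonzero map $N\to S_0$. The quotient of $P$ by its kernel has dimension $n\delta+\alpha_0=(n+1)\delta-\theta$, which proves (i).

Finally, we show that $\eta=0$ cannot occur under the hypotheses of (ii). We would have $\Hom(N,S_i)=0$ for $i\in I$ by \eqref{eq1}. A copy of $S_0$ in $M$ lies in the socle of $Z/J$, so \eqref{eq2} would give $\dim\Hom(N,S_0)\le2$. By the graded Nakayama lemma, $N$ would be generated by at most two elements of $e_0N$. These would generate $J=e_0N$ over $Z$, contrary to hypothesis.
\end{proof}

\begin{prop}\label{upper-e8}
For every $k\ge2$ we have $d(k\theta)\le\max\{2k-3,2\}$.
\end{prop}
\begin{proof}
Suppose that $z^k\notin J$, and let $M$ be given by Lemma~\ref{modules}. Then $\mf m^ke_0M\ne0$, so Corollary~\ref{loewy} gives $d(k\theta)<\dim e_0M$.

For $k=2,3$, take $J=(x,y,z^{k+1})$. Then $Z/J=\BC[z]/z^{k+1}$ has one-dimensional socle. Since $k+1\le4$, the relation $x^2+y^3+z^5$ lies in $(x,y,z)\cdot(x,y,z^{k+1})$ in the polynomial ring. So $J/\mf mJ$ has dimension three. By Lemma~\ref{modules}(ii), $d(k\theta)<k+1$, as required.

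For $k\ge4$, take $J=(y,\,xz^{k-4})$. We have $Z/(y)=\BC[z]\oplus x\,\BC[z]$ with $x^2=-z^5$, and the image of $J$ is
\[
z^{k+1}\BC[z]\oplus xz^{k-4}\BC[z].
\]
Thus $z^k\notin J$, and $J$ has colength $(k+1)+(k-4)=2k-3$. By Lemma~\ref{modules}(i), $d(k\theta)<2k-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

We return to an arbitrary group $G$. In view of Corollary~\ref{cor-lower}, only the upper bounds remain.

\subsection{Two bounds on pole orders}
These inequalities are due to Besson, Hong and Yu \cite{BHY1,BHY2}. We include a direct proof which covers all types at once.

\begin{lem}\label{upper}
Let $\mu\ne0$ be dominant. Then $d(\mu)\le a_i(\mu)$ for all $i\in I$, and $d(\mu)\le\la\mu,\theta\ra-1$.
\end{lem}
\begin{proof}
A point $g\in W_\mu$ can be written as $g=g_1t^\nu g_2$, with $g_1,g_2\in G(\BC[\![t]\!])$ and $\nu\le\mu$ dominant.

Let $\rho$ be the irreducible representation of lowest weight $-\omega_i$. Then $\rho(g)$ has a pole of order at most $a_i(\mu)$. For $k>a_i(\mu)$, the coefficient of $t^{-k}$ in $\rho(g)$ therefore vanishes on the reduced scheme $W_\mu$. Its differential at $o$ sends $\xi t^{-k}$ to $d\rho(\xi)$, which is nonzero for $\xi\neq 0$. Hence $d(\mu)<k$.

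Similarly, writing a prime for $d/dt$, we have
\[
g^{-1}g'=\Ad(g_2^{-1})\Big(\Ad(t^{-\nu})(g_1^{-1}g_1')+\nu t^{-1}\Big)+g_2^{-1}g_2'.
\]
This has a pole of order at most $\la\mu,\theta\ra$, since $\la\mu,\theta\ra\ge\max\{\la\nu,\theta\ra,1\}$. For $k=\la\mu,\theta\ra$, the coefficient of $t^{-k-1}$ therefore vanishes on $W_\mu$. Its differential at $o$ sends $\xi t^{-k}$ to $-k\xi$. Hence $d(\mu)<k$.
\end{proof}

\subsection{Conclusion}
Part (i) of the theorem follows from Corollary~\ref{cor-lower} and Lemma~\ref{upper}.

For part (ii), we have $\theta=\omega_8$, so Lemma~\ref{upper} gives $d(\mu)\le a_8(\mu)-1$. We must also show that $d(\mu)\le\max\{a_1(\mu)-3,2\}$. This follows from the previous bound unless $a_1(\mu)-a_8(\mu)\le1$ and $a_8(\mu)\ge4$, so assume both of these. We have
\[
\omega_1-\omega_8=2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6+\alpha_7 .
\]
Since $\mu$ is dominant, it follows that $\la\mu,\alpha_i\ra=0$ for $i\le6$ and $\la\mu,\alpha_7\ra\le1$. Thus, for some $k\ge2$, either $\mu=k\theta^\vee$ or
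\[
\mu=\varpi_7+(k-2)\theta^\vee=k\theta^\vee-\alpha_8^\vee .
\]
In both cases $a_1(\mu)=2k$ and $\mu\le k\theta^\vee$. Proposition~\ref{upper-e8} now gives
\[
d(\mu)\le d(k\theta^\vee)\le\max\{2k-3,2\}=\max\{a_1(\mu)-3,2\}.
\]
Together with Corollary~\ref{cor-lower}, this proves (ii). \hfill$\square$

\end{document}
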